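\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\length}{length}
\newcommand{\Fr}{\mathrm{Fr}}

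\begin{document}

\title{Swan conductors along singular divisors by restricting to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz conjectured that the Swan conductor of an \'etale sheaf along an integral Cartier divisor $D$ is the supremum of its normalized Swan conductors on curves. Hu proved this for smooth $D$. We prove it when $D$ is a local complete intersection with canonical singularities. We also prove it for every normal divisor in a smooth variety, for sheaves whose logarithmic slopes are at least $1$. Conversely, on an affine variety the conjecture forces $D$ to be nodal in codimension one. On a normal affine surface, it holds for all sheaves if and only if $D$ is nodal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
There are two ways of measuring the wild ramification of an $\ell$-adic sheaf on a variety of dimension at least two. Following Deligne, one restricts the sheaf to curves and takes classical Swan conductors. Following Abbes and Saito \cite{AS1}, one works at the generic points of the boundary, where the residue fields are imperfect. The first method sees every point of the boundary, and the second sees only the points of codimension one. This article studies the singularities of the boundary for which the two methods agree.

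\subsection{}\label{setting}
Let $k$ be a perfect field of characteristic $p>0$ and $\Lambda$ a finite field of characteristic $\ell\neq p$. Let $X$ be a normal $k$-variety of dimension $d$ and $D$ an integral effective Cartier divisor such that $U=X-D$ is smooth. Let $\sF$ be a locally constant sheaf of $\Lambda$-modules of finite rank $N$ on $U$. We write $s_1,\dots,s_N$ for its logarithmic slopes at the generic point of $D$, and $\sw_D(\sF)=\sum s_i$ for its Swan conductor.

A \emph{test curve} is a morphism $\gamma:C\to X$ from a smooth curve such that $\gamma^{-1}(D)$ is a single closed point $0$. The point $\gamma(0)$ is its \emph{center}. We write $m_\gamma$ for the multiplicity of $\gamma^*D$, $a_1(\gamma),\dots,a_N(\gamma)$ for the classical slopes of $\gamma^*\sF$ at $0$, and $\sw_\gamma(\sF)=\sum a_i(\gamma)$.

\begin{conjecture}[{Esnault and Kerz \cite{EK}, see \cite[Conjecture B]{Ba}}]\label{conj}
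We have
\[
\sup_\gamma\frac{\sw_\gamma(\sF)}{m_\gamma}=\sw_D(\sF).
\]
\end{conjecture}

\subsection{}
When $X$ and $D$ are smooth, the conjecture was proved by Barrientos in rank one \cite{Ba} and by Hu in any rank \cite[Theorem 6.5]{H1}. By Hu's theorem, the general conjecture amounts to the inequality
\begin{equation}\label{ineq}
\sw_\gamma(\sF)\leq m_\gamma\cdot\sw_D(\sF)
\end{equation}
for test curves centered in the singular locus $D_{\rm sing}$. Some hypothesis is needed, because a wild covering of a normal surface can be \'etale outside a point \cite{Ar2}.

Let $J_n(D)$ be the scheme of $n$-jets $\Spec k[z]/(z^{n+1})\to D$. For $n\geq1$, consider the condition
\[
(\mathrm J_n)\qquad\qquad \dim\big(J_n(D)\times_DD_{\rm sing}\big)<(n+1)\dim D.
\]
If $D$ is a local complete intersection, this says that $J_n(D)$ is irreducible \cite[Proposition 1.4]{Mu}. It holds for all $n$ if $D$ is a normal local complete intersection with canonical singularities. This is due to Musta\c t\u a \cite{Mu} in characteristic zero, and follows from the inversion of adjunction of Ishii and Reguera \cite[\S3]{IR} in any characteristic. Rational double points are examples, including the wild ones.

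If $X$ is smooth, the fibers of $J_n(D)\to D$ have dimension at most $nd$. Hence $(\mathrm J_n)$ holds as soon as $D_{\rm sing}$ has codimension at least $n+1$ in $D$. In particular, a normal divisor in a smooth variety satisfies $(\mathrm J_1)$.

Our main results are the two theorems below. We put $x^+=\max(x,0)$.

\begin{theorem}\label{main}
Keep the notation of \ref{setting}.
\begin{itemize}
\item[(i)] Suppose that $D$ is a local complete intersection satisfying $(\mathrm J_n)$ for all $n$, for instance one with canonical singularities. Then Conjecture \ref{conj} holds for every $\sF$.
\item[(ii)] Suppose that $X$ is smooth and that $D$ satisfies $(\mathrm J_n)$ for one $n\geq1$. Then, for every test curve $\gamma$ and every $r\geq1/n$,
\[
\sum_i\big(a_i(\gamma)-m_\gamma r\big)^+\leq m_\gamma\sum_i(s_i-r)^+.
\]
Consequently $\sw_\gamma(\sF)\leq m_\gamma\sum_i\max(s_i,1/n)$, and Conjecture \ref{conj} holds if all $s_i\geq1/n$. In particular, it holds if $D$ is normal and all $s_i\geq1$.
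\end{itemize}
\end{theorem}

We say that $D$ has a \emph{node} at a point $\xi$ of codimension one if $\sO_{D,\xi}\cong R/(g)$, where $R$ is a regular local ring of dimension two, $g$ has order two, and the initial form of $g$ is not a scalar multiple of a square. This is an ordinary double point if $p\neq2$ or if $\xi$ is closed.

\begin{theorem}\label{converse}
Suppose that $X$ is affine and that, for some $r_0$, Conjecture \ref{conj} holds for all sheaves whose logarithmic slopes along $D$ are at least $r_0$. Then, at each of its points of codimension one, $D$ is regular or has a node. If $X$ is smooth, $D$ has normal crossings at these points.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $X$ is affine.
\begin{itemize}
\item[(i)] If $d=2$, Conjecture \ref{conj} holds for all $\sF$ if and only if the singularities of $D$ are ordinary double points.
\item[(ii)] If $X$ is smooth and $D$ is geometrically unibranch, Conjecture \ref{conj} holds for all $\sF$ with logarithmic slopes at least $1$ if and only if $D$ is normal.
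\end{itemize}
\end{corollary}

For $p=2$, Theorem \ref{converse} shows that the conjecture fails for the log canonical pair $(\bA^3,\{x^2+zy^2=0\})$. Our classification is incomplete for $d\geq3$. In particular, we do not know whether the condition on the slopes can be removed for a normal divisor in a smooth variety.

\subsection{}
Hu's proof passes to a Kummer covering branched along $D$ and applies an inequality of Hu and Yang \cite{HY}. That inequality requires the covering to be smooth, which it is not when $D$ is singular. For Theorem \ref{main}(i), we instead move the center of a test curve off $D_{\rm sing}$ while keeping its order of contact.

Such a deformation need not exist for a normal divisor. For (ii), we lift the curve to a scheme of logarithmic $n$-jets and put it on a normal surface whose boundary lies generically over the smooth locus of $D$. On any normal surface, an inequality like \eqref{ineq} holds up to an error bounded linearly in the rank. We map the surface to $X$ by perturbations of high powers of Frobenius. These multiply the conductors and leave the error unchanged, so the error disappears in the limit.

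For Theorem \ref{converse}, we construct a counterexample from any section of a Frobenius pull-back of $\Omega^1(\log D)$ that has a non-logarithmic pole on some curve. We then show that such sections exist unless $(X,D)$ is log canonical in codimension two.

\subsection{}
The comparison of \cite{H1} was carried over to the largest slope in \cite{H2}; see also \cite{HT}. Kato, Leal and Saito treated characters on regular schemes over $\mathbb Z$ with regular boundary \cite[Theorem 4.3.13]{KLS}. The study of conductors as functions on jet spaces goes back to Deligne and was pursued by Zhukov \cite{Zh}. Proposition \ref{surface} is close in spirit to Kedlaya's subharmonicity theorem \cite[5.3.1]{Ke}. The vector bundles in Proposition \ref{lc} are the full sheaves of Esnault and Kahn \cite{Es,Ka}. Over $\mathbb C$, Granger and Schulze characterized normal crossings in codimension one by logarithmic forms \cite{GS}.

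\subsection{}
After fixing notation in \S2, we recall the ramification theory we need in \S3 and prove two estimates for perturbations of Frobenius. Theorem \ref{main}(i) is proved in \S4. Section 5 contains the estimate on normal surfaces, from which \S6 deduces Theorem \ref{main}(ii). Theorem \ref{converse} is proved in \S7 and Corollary \ref{cor} in \S8.

\section{Notation}

\subsection{}
A \emph{local system} is a locally constant sheaf of $\Lambda$-modules of finite rank. We write $X^\circ=X-D_{\rm sing}$; both $X^\circ$ and $D\cap X^\circ$ are smooth. The letter $f$ denotes a local equation of $D$, and $u$ a parameter of a test curve at $0$. For a power $q$ of $p$, $\Fr_q$ is the absolute Frobenius $a\mapsto a^q$.

\subsection{}
Conjecture \ref{conj} is usually stated for normalizations of curves contained in $X$. Every test curve factors through such a normalization, and pull-back to a covering does not increase $\sw_\gamma/m_\gamma$. The supremum is therefore the same.

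\subsection{}
Slopes, multiplicities and the conditions $(\mathrm J_n)$ are unchanged when $k$ is replaced by its algebraic closure. The divisor $D$ then becomes a reduced union of components along which $\sF$ has the same slopes, and our upper bounds use nothing more. Except in \S7, we assume that $k$ is algebraically closed.

\section{Complements on ramification theory}

\subsection{}\label{facts}
Let $Y$ be a smooth variety, $E$ a reduced divisor and $\sG$ a local system of rank $N$ on $Y-E$. Along each component of $E$, the Swan conductor and the total dimension satisfy $\sw\leq\dt\leq\sw+N$, with $\dt=\sw+N$ if $Y$ is a curve. They are the coefficients of divisors $\SW_Y(\sG)$ and $\DT_Y(\sG)$. Let $h:Z\to Y$ be a morphism of smooth varieties with $h^{-1}(E)$ nowhere dense. We use the following results.
\begin{itemize}
\item[(a)] If $E$ has simple normal crossings, then $\SW_Z(h^*\sG)\leq h^*\SW_Y(\sG)$. If $E$ is smooth and irreducible, Conjecture \ref{conj} holds for $(Y,E)$ \cite[Theorems 6.5 and 6.6]{H1}.
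\item[(b)] For any $E$, we have $\DT_Z(h^*\sG)\leq h^*\DT_Y(\sG)$ \cite[Theorem 4.2]{HY}.
\item[(c)] Through a general closed point $z$ of a component $E'$ of $E$, there is a smooth curve $C$ transversal to $E'$ with $\dt_z(\sG|_C)=\dt_{E'}(\sG)$ \cite[Corollary 3.9]{Sa}.
\item[(d)] If $Y\to T$ is a smooth relative curve and $E$ is a section, the Swan conductor of $\sG$ on the fiber $Y_t$ is a lower semi-continuous function of $t$ \cite[2.1.1]{La}.
\item[(e)] Let $L/k((u))$ be a separable extension of degree $e$ and different exponent $d_L$, and put $\delta_L=d_L-e+1\geq0$. For a representation $M$ of the absolute Galois group of $L$, we have $\sw(\mathrm{Ind}\,M)=\sw(M)+\delta_L\dim M$ \cite[VI, \S2]{Se}.
\end{itemize}

\begin{lemma}\label{reparam}
Let $q>1$ be a power of $p$, let $\zeta\in k[[u]]$ have order $\kappa>0$ prime to $p$, and put $\theta=u^q(1+\zeta)$. Let $M$ be a Galois representation of $k((\theta))$ with slopes $a_1,\dots,a_N$. Then its restriction to $k((u))$ has Swan conductor at least
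\[
\sum_i(qa_i-\kappa)^+-\frac{N\kappa}{q-1}.
\]
\end{lemma}

\begin{proof}
The extension is separable of degree $q$. A conjugate $u(1+z)$ of $u$ satisfies $(1+z^q)(1+\zeta(u+uz))=1+\zeta(u)$. Hence $\ord z>0$, and for $z\neq0$ we get $q\ord z=\kappa+\ord z$. The Herbrand function is therefore $\psi(a)=\max(a,qa-\kappa)$, with its only corner at $\kappa/(q-1)$.

For $a$ beyond this corner, the upper ramification group of index $a$ of $k((\theta))$ equals that of index $qa-\kappa$ of $k((u))$ (\cite[IV, \S3]{Se}, \cite[Appendice]{De}). So each slope $a_i>\kappa/(q-1)$ becomes $qa_i-\kappa$. The other slopes satisfy $(qa_i-\kappa)^+\leq\kappa/(q-1)$.
\end{proof}

\subsection{}\label{dilat}
Let $Y$ be smooth, $E=\{t=0\}$ a smooth irreducible divisor and $V\to Y-E$ a torsor under a finite group $G$. Let $P\subset Y\times Y\times\Spec k[w^{\pm1}]$ be defined by $1\otimes t=w\,(t\otimes1)$, and let $\mathcal J$ be the ideal of the diagonal $Y\subset P$, on which $w=1$. For a rational number $s\geq0$, put
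\[
P^{(s)}=\Spec_P\Big(\sum_{i\geq0}t^{-\lfloor is\rfloor}\mathcal J^i\Big).
\]
This is a normal scheme containing $(Y-E)^2$. Let $Z$ be its normalization in $(V\times V)/G$. The diagonal of $V$ gives a map $Y\to Z$. The logarithmic slopes of $V$ along $E$ are all at most $s$ if and only if $Z\to P^{(s)}$ is \'etale at the image of the generic point of $E$ \cite[Definition 7.3 and Proposition 7.18]{AS2}.

\begin{proposition}\label{frob}
Suppose that $(f,x_2,\dots,x_d):X\to\bA^d$ is \'etale. Let $q$ be a power of $p$ and $\nu\geq1$ an integer. Let $\varphi:Y\to X$ be a morphism from a smooth variety such that
\begin{equation}\label{shape}
\varphi^*f=\tau^q(1+\tau^\nu b_1),\qquad \varphi^*x_j=y_j^q+\tau^\nu b_j\quad(2\leq j\leq d),
\end{equation}
where $\tau\neq0$, $y_j$ and $b_j$ are regular functions and $1+\tau^\nu b_1$ is invertible. Then
\[
\SW_Y(\varphi^*\sF)\leq\sum_i\max(s_i,qs_i-\nu)\cdot\dv(\tau).
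\]
\end{proposition}

\begin{proof}
Treat $\tau,y_j,b_j$ as independent variables. Then \eqref{shape} defines a map from an open subset of $\bA^{2d}$ to $\bA^d$, and $\varphi$ factors through its base change to $X$. By \ref{facts}(a), we may assume that $Y$ is this base change. Then $\{\tau=0\}$ is smooth and flat over $D$.

It suffices to show that a finite Galois extension with logarithmic slopes at most $s$ at a generic point of $D$ acquires slopes at most $s'=\max(s,qs-\nu)$ after pull-back. Replacing $X$ by an \'etale neighborhood of that point, we may assume that the extension comes from a torsor over $U$.

Let $(P,\mathcal J)$ and $(P',\mathcal J')$ be the objects of \ref{dilat} for $X$ and $Y$. The map $\varphi\times\varphi$ extends to $P'\to P$. Near the diagonal, $\mathcal J$ is generated by $w-1$ and the $1\otimes x_j-x_j\otimes1$. By \eqref{shape}, these pull back into $\mathcal J'^q+\tau^\nu\mathcal J'$. So $f^{-\lfloor is\rfloor}\mathcal J^i$ pulls back into
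\[
\sum_{\alpha+\beta=i}\tau^{\nu\beta-q\lfloor is\rfloor}\mathcal J'^{\,q\alpha+\beta}.
\]
We have $q\lfloor is\rfloor-\nu\beta\leq q\alpha s+\beta(qs-\nu)\leq(q\alpha+\beta)s'$. We thus obtain a map $P'^{(s')}\to P^{(s)}$ near the diagonals.

The pull-back of the \'etale locus of $Z\to P^{(s)}$ is \'etale over the normal scheme $P'^{(s')}$. By Zariski's main theorem, it is open in the corresponding normalization $Z'$. We conclude by \ref{dilat}.
\end{proof}

\section{Divisors with irreducible jet schemes}

\subsection{}
We prove Theorem \ref{main}(i). Let $\gamma:C\to X$ be a test curve centered in $D_{\rm sing}$ and put $m=m_\gamma$. Since $D$ is a local complete intersection, so is $X$ near $D$. We may assume that $X\subset\bA^{d+e}$ is defined by $F=(F_1,\dots,F_e)$ and that $D$ is cut out by a polynomial $f$.

As $U$ is smooth, some power $f^h$ lies in the ideal generated by $F$ and the $e\times e$ minors of its Jacobian matrix. Put $n=2hm+m$, and define $Q\subset J_n(\bA^{d+e})$ by the conditions
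\[
F\equiv0\bmod u^{n+1},\qquad f\equiv0\bmod u^m.
\]

\begin{lemma}\label{dense}
The jets centered in $D-D_{\rm sing}$ are dense in $Q$.
\end{lemma}

\begin{proof}
By counting equations, every component of $Q$ has dimension at least $(n+1)d-m$. For a closed point $y\in D$, the fiber $Q_y$ is a cone for the positive grading given by rescaling $u$. In this cone, $J_n(D)_y$ is defined by $n+1-m$ homogeneous equations of positive degree. Hence $\dim Q_y\leq\dim J_n(D)_y+n+1-m$. By $(\mathrm J_n)$, the part of $Q$ over $D_{\rm sing}$ has dimension less than
\[
(n+1)(d-1)+n+1-m=(n+1)d-m.\qedhere
\]
\end{proof}

\subsection{}\emph{Proof of Theorem \ref{main}(i).}
By Lemma \ref{dense}, there is a map from a smooth pointed curve $(T,0)$ to $Q$ which sends $0$ to the jet of $\gamma$ and the other points to jets centered outside $D_{\rm sing}$. Write it as $\sum_{j\leq n}c_j(\lambda)u^j$, with $\lambda$ a parameter of $T$ at $0$. Let $R$ be the henselization of $T\times C$ at $(0,0)$ and put
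\[
\Gamma_0=\gamma(u)+\sum_{j\leq n}\big(c_j(\lambda)-c_j(0)\big)u^j\in R^{d+e}.
\]
Then $F(\Gamma_0)\equiv0\bmod\lambda u^{n+1}$ and $f(\Gamma_0)\in u^mR^\times$. Let $I\subset R$ be the ideal of $e\times e$ Jacobian minors at $\Gamma_0$. We have $u^{hm}\in I+(u^{n+1})$, hence $u^{hm}\in I$. Thus $F(\Gamma_0)\equiv0\bmod\mathfrak aI^2$, where $\mathfrak a=(\lambda u^{m+1})$.

In a henselian local ring, such a congruence gives an exact solution $\Gamma\equiv\Gamma_0\bmod\mathfrak a$ of $F=0$. This is Tougeron's implicit function theorem \cite[Lemma 5.11]{Ar1}. The solution satisfies $\Gamma|_{\lambda=0}=\gamma$, $f(\Gamma)\in u^mR^\times$ and $\Gamma|_{u=0}=c_0$.

Spread $\Gamma$ out to an \'etale neighborhood of $(0,0)$. After shrinking it and making an \'etale base change on $T$, we have a smooth relative curve over $T$ on which $\Gamma^*D$ is $m$ times a section. Its general fiber $\gamma'$ is a test curve centered in $X^\circ$, with $m_{\gamma'}=m$. By \ref{facts}(d) and (a),
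\[
\sw_\gamma(\sF)\leq\sw_{\gamma'}(\sF)\leq m\cdot\sw_D(\sF).
\]
This is \eqref{ineq}.\qed

\section{An estimate on normal surfaces}

\subsection{}
Let $S$ be a normal surface, $o$ a closed point, $(A,\fm)$ its local ring and $\Gamma\subset S$ a smooth curve through $o$. Let $\tau\in\fm$ have finite order $m$ on $\Gamma$. We shrink $S$ around $o$ as needed. Intersection numbers are taken at $o$.

\begin{lemma}\label{moving}
There is a constant $c_0$ with the following property. For every $e\geq1$, there is $g\in A$ with $\dv(g)=e\Gamma+R$, where $R$ is reduced, has no component in $\Gamma\cup\{\tau=0\}$, and satisfies $R\cdot\dv(\tau)\leq c_0$.
\end{lemma}

\begin{proof}
Let $I\subset A$ be the ideal of an effective Weil divisor $B$, and let $0\neq g_0\in I$. We claim that some $g\in g_0+\fm I$ has $\dv(g)-B$ reduced and without components in a prescribed finite set of curves.

Choose $g_1\in\fm I$ generating $I$ at the generic points of these curves and of $\dv(g_0)$. After multiplying $g_1$ by a unit, we may assume that $g_0/g_1$ is not a $p$-th power. For $\lambda\in k$, the form $d(g_0/g_1)$ vanishes along every multiple component of $\dv(g_0+\lambda g_1)-B$. So there are finitely many curves to avoid, and each occurs for at most one $\lambda$. This proves the claim.

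Apply the claim first to $B=\dv(\tau)_{\rm red}$. We obtain $\tau_0\in A$ whose divisor is reduced, contains $\{\tau=0\}$ and does not contain $\Gamma$. Fix $a$ such that $\tau$ divides $\tau_0^a$. Put $\bar A=A/\tau_0$ and let $\tilde A$ be its normalization.

Now take $B=e\Gamma$ and choose $g_0$ generating $I\tilde A$. The claim gives an element $g$, which still generates $I\tilde A$, and a divisor $R$ without components in $\Gamma\cup\{\tau_0=0\}$. Since $I/\tau_0I=I\bar A$, we have
\[
R\cdot\dv(\tau_0)=\length(I\bar A/g\bar A)\leq\length(\tilde A/\bar A).
\]
We may take $c_0=a\cdot\length(\tilde A/\bar A)$.
\end{proof}

\begin{proposition}\label{surface}
For every $\varepsilon>0$, there is a constant $c$ with the following property. Let $S'$ be an \'etale neighborhood of $o$ and $\sG$ a local system of rank $N$ on $S'-\{\tau=0\}$. Suppose that $\dt_E(\sG)\leq\lambda\ord_E(\tau)$ for every component $E$ of $\{\tau=0\}$. Then
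\[
\sw_o(\sG|_\Gamma)\leq(m+\varepsilon)\lambda+cN.
\]
\end{proposition}

\begin{proof}
Choose $e$ prime to $p$ with $c_0/e\leq\varepsilon$, and take $g$ and $R$ as in Lemma \ref{moving}. Let $\tilde S$ be the normalization of the covering $y^e=g$ of $S$. It is \'etale over the generic point of $\Gamma$ and totally ramified over the generic points of $R$. The divisor of $y$ is reduced. The normalized curves above $\Gamma$ form a tame covering of $\Gamma$ of degree $e$.

Choose $h\in\fm$ with $dh\neq0$ on every component of $\Gamma+R$. The map $\pi=(y,h):\tilde S\to\bA^2$ is quasi-finite at the points above $o$ and \'etale at the generic points of $\{y=0\}$. The henselization of $\tilde S$ at the points above $o$ is finite over the henselization of $\bA^2$ at $0$. It is also flat, since normal surfaces are Cohen--Macaulay. Let $b$ be its degree, $\Delta$ its discriminant and $\Nm\tau$ the norm of $\tau$. On the line $L=\{y=0\}$, the function $\Delta$ is not zero, and
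\begin{equation}\label{norm}
\ord_0(\Nm\tau|_L)=\length A/(g,\tau)\leq em+c_0.
\end{equation}
None of these data depend on $S'$ or $\sG$.

Spread $\pi$ out to a finite flat covering of an \'etale neighborhood of $0$, in such a way that its source maps to $S'$. Let $\sH$ be the direct image of the pull-back of $\sG$. It is a local system of rank $bN$ outside $B=\dv(\Delta\cdot\Nm\tau)_{\rm red}$.

At a general point $z$ of a component of $B$, choose a curve $C$ as in \ref{facts}(c). The points above $z$ map to smooth points of $S'$. By \ref{facts}(b), at each such point of the normalization of $\pi^{-1}(C)$, the Swan conductor of $\sG$ is at most $\lambda\ord(\tau)$. The discriminant of this normalization divides $\Delta|_C$. Hence \ref{facts}(e) gives
\[
\DT(\sH)\leq\lambda\dv(\Nm\tau)+N\dv(\Delta)+bN\cdot B.
\]
Restrict to $L$ and apply \ref{facts}(b) and \eqref{norm}. We obtain
\[
\sw_0(\sH|_L)\leq\lambda(em+c_0)+c'N,
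\]
with $c'$ independent of $S'$ and $\sG$. On the other hand, by \ref{facts}(e), the curves above $\Gamma$ contribute at least $e\cdot\sw_o(\sG|_\Gamma)$ to the left side. Dividing by $e$ finishes the proof.
\end{proof}

\section{Normal divisors in smooth varieties}

\subsection{}\label{logjets}
We prove Theorem \ref{main}(ii). Fix a test curve $\gamma:C\to X$ and put $m=m_\gamma$ and $a_i=a_i(\gamma)$. We may assume that $D=\dv(f)$ and that there is an \'etale map $\mathbf x:X\to\bA^d$.

An $n$-jet of $X$ centered at $P$ is written $\mathbf x(P)+\sum_{j=1}^nv_jz^j$, and $f$ takes on it the value $f(P)+\sum_{j=1}^nf_jz^j$. Define
\[
B=\{f_j=f(P)\,w_j\ \text{ for }1\leq j\leq n\}\subset J_n(X)\times\bA^n.
\]
Over $U$, this scheme is $J_n(U)$, which is smooth of dimension $(n+1)d$. Over $D$, it is $J_n(D)\times\bA^n$. By $(\mathrm J_n)$, the part $Z$ of $B$ over $D_{\rm sing}$ has dimension at most $(n+1)d-2$.

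The function $f(\gamma(u))$ is $u^m$ times a unit. Hence $f(\gamma(u+uz))/f(\gamma(u))$ has regular coefficients as a series in $z$. So the jets $z\mapsto\gamma(u+uz)$ define a map $C\to B$. Let $\Gamma\subset B\times C$ be its graph and $o\in\Gamma$ the point over $0$.

\subsection{}\label{cut}
The curve $\Gamma$ meets $Z\times C$ at most at $o$. By prime avoidance, there are $(n+1)d-1$ functions near $o$ which vanish on $\Gamma$, have independent differentials at its generic point, and have no common zero on $Z\times C$ other than $o$. Their zero locus has a unique component containing $\Gamma$. This component is a surface, smooth at the generic point of $\Gamma$. Let $S$ be its normalization. The smooth curve $\Gamma$ lifts to $S$, and we keep the names $\Gamma$ and $o$.

We have a map $P:S\to X$ and functions $v_j,w_j,u$ on $S$. Put $\tau=P^*f$, which has order $m$ on $\Gamma$. By construction, after shrinking $S$, \emph{the generic points of $\{\tau=0\}$ map into $X^\circ$}.

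\subsection{}
In the henselization of $C\times\bA^1$ at the origin, write $\mathbf x(\gamma(u+uz))$ as a polynomial of degree at most $n$ in $z$ plus a remainder $z^{n+1}\rho(u,z)$. Let $R$ be the henselization of $S\times\bA^1$ at $(o,0)$. Since $\mathbf x$ is \'etale, there is a unique map $\Phi:\Spec R\to X$ with $\Phi|_{z=0}=P$ and
\[
\mathbf x(\Phi)=\mathbf x(P)+\sum_{j=1}^nv_jz^j+z^{n+1}\rho(u,z).
\]
On $\Gamma$ it equals $\gamma(u+uz)$. The equations of $B$ give
\begin{equation}\label{Phi}
\Phi^*f\equiv\tau\Big(1+\sum_{j=1}^nw_jz^j\Big)\bmod z^{n+1}.
\end{equation}

\subsection{}\emph{Proof of Theorem \ref{main}(ii).}
Let $q>1$ be a power of $p$ and put $\nu=\lceil qr\rceil$. Choose $\epsilon\in\{0,1\}$ such that $\kappa=\nu m+\epsilon$ is prime to $p$, and put $\zeta=u^\epsilon\tau^\nu$. The composite $\varphi=\Phi\circ(\Fr_q,\zeta)$ is defined on an \'etale neighborhood $S'$ of $o$, which may depend on $q$. Since $n\nu\geq q$, \eqref{Phi} gives
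\[
\varphi^*f=\tau^q(1+\tau^\nu b),\qquad\varphi\equiv P\circ\Fr_q\bmod\tau^\nu,
\]
with $b$ regular. Shrink $S'$ so that $1+\tau^\nu b$ is invertible, and put $\sG_q=\varphi^*\sF$.

By \ref{cut}, Proposition \ref{frob} applies near each generic point of $\{\tau=0\}$. For this we view $S'$ as a $k$-scheme through $\varphi$; this twists its structure by an automorphism of $k$ and changes no conductor. Therefore $\sG_q$ satisfies the hypothesis of Proposition \ref{surface} with
\[
\lambda=\sum_i\max(s_i,qs_i-\nu)+N.
\]

On $\Gamma$, the map $\varphi$ is $\gamma$ composed with the substitution $u\mapsto u^q(1+\zeta)$, up to the same twist of constants. The function $\zeta$ has order $\kappa$ there. Lemma \ref{reparam} and Proposition \ref{surface} now give
\[
\sum_i(qa_i-\kappa)^+-\frac{N\kappa}{q-1}\leq(m+\varepsilon)\Big(\sum_i\max(s_i,qs_i-\nu)+N\Big)+cN.
\]
The constant $c$ depends on $\varepsilon$ but not on $q$. Divide by $q$ and let $q$ tend to infinity. Since $\nu/q\to r$ and $\kappa/q\to mr$, we obtain
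\[
\sum_i(a_i-mr)^+\leq(m+\varepsilon)\sum_i(s_i-r)^+.
\]
Letting $\varepsilon$ tend to $0$ proves the first assertion. For the others, take $r=1/n$ and add $Nm/n$ to both sides.\qed

\section{Logarithmic forms and counterexamples}

\subsection{}
In this section $k$ is perfect and $X$ is affine. Computations on test curves are made over an algebraic closure $\bar k$. For $q=p^i$ with $i\geq0$, put
\[
W_q=\Fr_q^*\,\Omega^1_{X^\circ}(\log D).
\]
On the affine scheme $U$, a section $\omega$ of $W_q$ is a finite sum $\sum_jg_j\cdot\Fr_q^*(dh_j)$ with $g_j,h_j\in\sO(U)$. On a test curve $\gamma$, we write $h'=u\,dh/du$ and put
\[
\omega(\gamma)=\sum_jg_j\,(h_j')^q\in\bar k((u)).
\]
This is the coefficient of $\gamma^*\omega$ in the basis $\Fr_q^*(du/u)$. It has no pole if $\omega\in\Gamma(X^\circ,W_q)$ and $\gamma$ is centered in $X^\circ$.

\begin{proposition}\label{counter}
Suppose that $\omega(\gamma_0)$ has a pole for some $\omega\in\Gamma(X^\circ,W_q)$ and some test curve $\gamma_0$. Then, for every $r_0$, there is a local system on $U$ whose logarithmic slopes along $D$ are at least $r_0$ and which violates \eqref{ineq} on $\gamma_0$.
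\end{proposition}

\begin{proof}
By restriction of scalars, we may assume that $\Lambda$ contains the $p$-th roots of unity. We write $\sL(H)$ for the Artin--Schreier sheaf of a function $H$.

Choose $b\in\Gamma(X,\sO(D))\subset\sO(U)$ generating $\sO(D)$ on a neighborhood $X_1$ of $\gamma_0(0)$. Choose an integer $c\geq0$ with $g_j,h_j\in\Gamma(X,\sO(cD))$ for all $j$, and put $\kappa=2c+1$. Let $\pi:Y\to U$ be the finite \'etale covering given by the equations
\[
y_j^{pq}-y_j=b^{pq\kappa}g_j,
\]
and let $N$ be its degree. Take an integer $l>pq\kappa+3c$ and put
\[
H_0=b^{p(l-\kappa)}\sum_jy_j^ph_j.
\]
Since $N$ does not depend on $l$, for large $l$ there is a positive integer $a$ prime to $p$, with $r_0\leq a\leq l$, which is not a logarithmic slope of $\pi_*\sL(H_0)$ along $D$. Put $H=H_0+b^a$ and
\[
\sF=\pi_*\sL(H)=\pi_*\sL(H_0)\otimes\sL(b^a).
\]
As $\sL(b^a)$ has logarithmic slope $a$, all slopes of $\sF$ are at least $a$.

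Let $\gamma$ be a test curve centered in $X_1$, and put $m=m_\gamma$. Let $L$ be a factor of the \'etale $\bar k((u))$-algebra defined by $Y$, and $e$ its degree. Write $\pol=-\ord$, normalized by $\pol(u)=-1$. Then $\pol(b)=m$, and $\pol(g_j)$, $\pol(h_j)$ and $\pol(h'_j)$ are at most $cm$. It follows that
\[
\pol(y_j)\leq(\kappa+c)m,\qquad\pol(H)\leq p(l+2c)m,\qquad\delta_L\leq e(pq\kappa+c)m.
\]
The last bound holds because $\delta_L$ is the sum of the Swan conductors of the characters of $L/\bar k((u))$. These are Artin--Schreier characters of linear combinations of the $b^{pq\kappa}g_j$.

Differentiating $H$ and using the equations of $Y$, we find
\[
(H')^q=b^{pql}\Big(\omega(\gamma)+b^{-pq\kappa}\sum_jy_j(h_j')^q+b^{-pql}\big((b^a)'\big)^q\Big).
\]
The last two terms in the bracket have positive valuation, since $(pq-1)\kappa>(q+1)c$ and $a<pl$. Hence
\begin{equation}\label{dichotomy}
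\pol(H')>plm\iff\omega(\gamma)\text{ has a pole}.
\end{equation}

Expand $H$ in a uniformizer $v$ of $L$ as $H_1^p+H_2$, where $H_2$ collects the terms with exponent prime to $p$. Since $du/u$ is $v^{\delta_L}dv/v$ times a unit, $H_2$ has pole order $e\pol(H')-\delta_L$ in $v$. The pole order of $H_1$ in $v$ is at most $e(l+2c)m$. By the choice of $l$, this is less than $eplm-\delta_L$.

Now $\sL(H)\cong\sL(H_1+H_2)$ over $L$. By \ref{facts}(e), the contribution of $L$ to $\sw_\gamma(\sF)$ is at most $eplm$ if $\pol(H')\leq plm$, and equals $e\pol(H')$ otherwise. Summing over $L$ and using \eqref{dichotomy}, we see that
\[
\sw_\gamma(\sF)>Nplm\iff\omega(\gamma)\text{ has a pole}.
\]
Applying \ref{facts}(a) to $X^\circ\cap X_1$ gives $\sw_D(\sF)\leq Npl$. On the other hand, $\sw_{\gamma_0}(\sF)>Npl\,m_{\gamma_0}$.
\end{proof}

\subsection{}\label{extend}
Assume now the hypothesis of Theorem \ref{converse}. Let $E$ be a prime divisor over $X$ with center in $D$. We claim that every $\omega\in\Gamma(X^\circ,W_q)$ lies in $\Fr_q^*\Omega^1(\log E)$ at the generic point of $E$.

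Suppose not. In \'etale coordinates $(t,x_2,\dots,x_d)$ with $E=\{t=0\}$, write
\[
\omega=t^{-a}\Big(\alpha_1\Fr_q^*(dt/t)+\sum_{j\geq2}\alpha_j\Fr_q^*(dx_j)\Big),
\]
where $a\geq1$ and the $\alpha_j$ are regular and not all zero on $E$. Through a general point of $E$, take the curve $t=u^\mu(1+\lambda_1u)$, $x_j=x_j(0)+\lambda_ju$, where $\mu>q$ is a multiple of $p$. Then
\[
\omega(\gamma)=u^{q-a\mu}\Big(\sum_j\alpha_j(0)\lambda_j^q+O(u)\Big).
\]
This has a pole for general $\lambda_j$, which contradicts Proposition \ref{counter}.

\begin{proposition}\label{lc}
Keep the hypothesis of Theorem \ref{converse}. Let $\xi\in D$ have codimension two in $X$, and put $A=\sO_{X,\xi}$. Let $T\to\Spec A$ be a resolution on which the reduced preimage $\Delta$ of $D$ has simple normal crossings, and let $E_1,\dots,E_e$ be the exceptional curves. Then there is an effective exceptional $\mathbb Q$-divisor $Z$ with $(K_T+\Delta)\cdot E_i=Z\cdot E_i$ for all $i$. In other words, $(\Spec A,D)$ is numerically log canonical.
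\end{proposition}

\begin{proof}
Such a resolution exists by \cite{Li}. Let $\iota:T^\circ\to T$ be the inclusion of the punctured spectrum. The module $M_q=\Gamma(T^\circ,W_q)$ is finite over $A$ and is a localization of $\Gamma(X^\circ,W_q)$. Let $V_q$ be the double dual of the subsheaf of $\iota_*W_q$ generated by $M_q$. It is a vector bundle of rank $d$ on $T$ which extends $W_q$. By \ref{extend}, it is contained in $\Fr_q^*\Omega^1_{T/k}(\log\Delta)$. So
\begin{equation}\label{det}
\det V_q=\sO_T\big(q(K_T+\Delta)-Z_q\big),
\end{equation}
with $Z_q$ effective and exceptional.

We show that $\deg(V_q|_{E_i})$ is bounded independently of $q$. It is non-negative, because global sections generate $V_q$ at the generic point of $E_i$.

For the upper bound, choose $de$ sections which generate $V_q$ at the generic points of all the $E_i$. The cokernel of $\sO_T^{de}\to V_q$ has support finite over $\Spec A$, and $H^2$ vanishes for coherent sheaves on $T$. Hence $H^1(T,V_q)$ is a quotient of the module $H^1(T,\sO_T)^{de}$, which has finite length. Moreover, $V_q$ and $V_q(E_i)$ both have $M_q$ as their module of sections. So $H^0(E_i,V_q(E_i)|_{E_i})$ injects into $H^1(T,V_q)$. By Riemann--Roch over $k(\xi)$,
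\[
\deg(V_q|_{E_i})+d\big(E_i^2+\chi(\sO_{E_i})\big)\leq de\cdot\length H^1(T,\sO_T).
\]

By \eqref{det}, $(Z_q/q)\cdot E_i$ therefore tends to $(K_T+\Delta)\cdot E_i$ as $q$ grows. The intersection matrix is negative definite, so $Z_q/q$ converges to a divisor $Z$ as required.
\end{proof}

\subsection{}\emph{Proof of Theorem \ref{converse}.}
The reduced boundary of a numerically log canonical pair on a normal excellent surface is regular or has a node at each point \cite[Theorem 2.31]{Ko}. Proposition \ref{lc} thus gives the first assertion.

Suppose that $X$ is smooth. It remains to exclude the case where $p=2$ and
\[
f\equiv x^2+zy^2\bmod\fm^3,
\]
where $\fm=(x,y)$ is the maximal ideal of $A=\sO_{X,\xi}$ and $z$ is not a square in $k(\xi)$. The reflexive $A$-module $M_1$ is free. Its dual consists of the derivations $\partial$ with $\partial f\in(f)$.

Let $E$ be the exceptional divisor of the blow-up of $\fm$. A generator of $\det M_1$ has exactly a simple pole along $E$. By \ref{extend}, $M_1$ therefore generates $\Omega^1(\log E)$ at the generic point of $E$. Dually, every derivation with $\partial f\in(f)$ is logarithmic along $E$, and so preserves $\fm$.

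Complete $x,y,z$ to a system of \'etale coordinates. We have $\partial_zf\equiv y^2\bmod\fm^3$, so $(f,\partial_zf)=(x^2,y^2)$. This ideal contains $\partial_xf$, because $p=2$. Hence some derivation $\partial_x+\alpha\partial_z$ preserves $(f)$. It sends $x$ to $1$, which is a contradiction.\qed

\section{Nodal divisors on surfaces}

\begin{proposition}\label{nodal}
If $d=2$ and the singularities of $D$ are ordinary double points, Conjecture \ref{conj} holds for every $\sF$.
\end{proposition}

\begin{proof}
Let $\gamma$ be centered at a double point. The map $t=f$ is a flat family of curves with a nodal fiber, and $X$ is normal. So, after passing to an \'etale neighborhood, $X$ is \'etale over $\{xy=t^n\}$ for some $n\geq1$ \cite[Tag 0CBY]{St}. Let $Y\to X$ be the base change of the map from $\Spec k[a,b,w^{\pm1}]$ given by
\[
x=wa^n,\qquad y=w^{-1}b^n,\qquad t=ab.
\]
Then $Y$ is smooth, $\dv(ab)$ has simple normal crossings, and its generic points map into $X^\circ$. By \ref{facts}(a), we have $\SW_Y(\sF)\leq\sw_D(\sF)\cdot\dv(t)$. By \ref{facts}(a) again, \eqref{ineq} holds for every test curve that lifts to $Y$. A test curve lifts as soon as $n$ divides $\ord(x)$: take $a=u^{\ord(x)/n}$, $w=x/a^n$ and $b=t/a$.

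Let $n'$ be the prime-to-$p$ part of $n$. Pull $\gamma$ back by $u\mapsto u^{n'}$ and then by $u\mapsto u^q(1+u)$. For a large power $q$ of $p$, the resulting curve lifts to $Y$. By Lemma \ref{reparam},
\[
qn'\sw_\gamma(\sF)-2N\leq qn'm_\gamma\sw_D(\sF).
\]
Letting $q$ tend to infinity gives \eqref{ineq}.
\end{proof}

\subsection{}\emph{Proof of Corollary \ref{cor}.}
Part (i) follows from Theorem \ref{converse} and Proposition \ref{nodal}. For (ii), a geometrically unibranch divisor with normal crossings in codimension one is regular in codimension one. In a smooth variety it is then normal, by Serre's criterion. So (ii) follows from Theorems \ref{main}(ii) and \ref{converse}.\qed

\end{document}
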